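\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ploc}{P_{\rm loc}}
\newcommand{\Iloc}{I_{\rm loc}}
\newcommand{\Pocc}{P_{\rm occ}}
\newcommand{\Iocc}{I_{\rm occ}}
\newcommand{\Eu}{\mathbb{E}_u}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact Sample-to-Sample Statistics of Local and Occupation Times\\
in Stationary and Sinai Random Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a particle diffusing in a quenched random potential, the distributions of
the local time, the occupation time and their inverses are themselves random.
We determine their complete law over the disorder, at all times, for a
two-parameter family of stationary potentials that stay of order one
throughout the sample, and also for the Sinai potential with any bias towards
or away from the origin. The spectral measure of each half line is shown to be
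a weighted gamma random measure. Disorder moments of every order follow from
one finite product of modified Mathieu or Bessel functions. For the stationary
potentials we obtain the averaged local time distribution at all times, the
crossover from Sinai to normal diffusion, and the fluctuations around the
Brownian limit. For the unstable Sinai potential we find the tails of all
disorder moments of the occupation time distribution. They are algebraic,
which corrects an earlier prediction of exponential decay.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The time that a diffusing particle spends near a point, or on one side of it,
has been a basic object of probability theory and statistical physics since
the work of L\'evy and Kac~\cite{levy,kac}. Let the particle start at the
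origin and move according to
\begin{equation}
\frac{dx}{d\tau}=-U'(x)+\eta(\tau),\qquad
\langle\eta(\tau)\eta(\tau')\rangle=\delta(\tau-\tau').
\end{equation}
The functional $T=\int_0^tV(x(\tau))\,d\tau$ is the local time if
$V(x)=\delta(x)$, and the occupation time if $V$ is the step function. We
write $\Ploc(T|t)$ and $\Pocc(T|t)$ for their probability density functions
(pdfs). The pdfs of the time $t$ needed to accumulate a given $T$ are
$\Iloc(t|T)$ and $\Iocc(t|T)$. If $U$ is a quenched random potential, these
four functions vary from sample to sample.

Majumdar and Comtet~\cite{MC} and Sabhapandit, Majumdar and Comtet~\cite{SMC}
computed their disorder averages, denoted by an overline, for the Sinai
potential~\cite{sinai,brox} with a bias,
\begin{equation}
U(x)=-\mu|x|+\sqrt\sigma\,B(x),\qquad \nu\equiv|\mu|/\sigma ,
\label{sinai}
\end{equation}
where $B$ is a Brownian motion in space. The potential is called flat,
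unstable or stable for $\mu=0$, $\mu>0$ or $\mu<0$. Two of the problems left
open in Ref.~\cite{SMC} are the following. First, the pdfs are not
self-averaging, so one needs their higher moments and ultimately their full
distribution over the disorder. Second, the barriers of Eq.~(\ref{sinai}) grow
without bound, whereas a realistic potential stays of order one.

Much is known about the long time limit of the Sinai model. There are zero-one
laws for the thermal distributions~\cite{CD}, a real space renormalization
group~\cite{LMF}, and limit theorems for the local time~\cite{HS} and the
occupation time~\cite{KW}. Occupation times have also been studied in trap
models~\cite{BB}. At finite times, the calculations of Refs.~\cite{MC,SMC}
rest on the law of a Riccati variable at \emph{one} value of the Laplace
parameter~\cite{BCGL,KT}. This is not enough for the first problem, since the
$n$th moment of a pdf involves $n$ values at once. As for potentials of order
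one, they give normal diffusion at long times~\cite{zwanzig}, and simulations
and scaling arguments show a long Sinai-like transient at strong
disorder~\cite{GKM}. We do not know of an exact finite time result for the
above pdfs in such a potential, even for their averages.

In this paper we solve the first problem both for Eq.~(\ref{sinai}) and for a
family of potentials of order one, which answers the second problem for that
family. The family is obtained by confining the height of the Sinai potential
with the formal weight
\begin{equation}
\exp\left\{-\int dx\left[\frac{U'(x)^2}{2\sigma}
+\sigma k^2\cosh 2U(x)\right]\right\},\qquad k>0 .
\label{gibbs}
\end{equation}
This is the thermal weight of a classical sinh-Gordon field, whose transfer
operator is the modified Mathieu operator~\cite{DM}. To define the model
precisely, let $\psi>0$ be the ground state of
\begin{equation}
-\psi''(u)+2k^2\cosh(2u)\,\psi(u)=\epsilon\,\psi(u),\qquad
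\int_{-\infty}^{\infty}\psi^2(u)\,du=1 .
\label{mathieu}
\end{equation}
We draw $U(0)=u$ from the density $\psi^2(u)$. Given $u$, we let $U(x)$ and
$U(-x)$, $x\ge0$, be independent solutions of
\begin{equation}
dU=\sigma\,\frac{\psi'(U)}{\psi(U)}\,dx+\sqrt\sigma\,dB .
\label{sde}
\end{equation}
This diffusion is reversible with respect to $\psi^2$ and has a spectral gap.
Hence $U$ is stationary on the whole line, with finite variance and
exponentially decaying correlations. We call it the \emph{stationary
potential}. Its amplitude is set by $k$, and its correlation length can then
be tuned by $\sigma$. For $k\gg1$ it approaches the Gaussian potential with
covariance $e^{-2\sigma k|x|}/4k$. For $k\ll1$ it resembles a Sinai potential
restricted to $|U|<\ln(1/k)$.

Our main result is that the spectral measure which encodes the four pdfs is an
explicit weighted gamma random measure. Two earlier results suggested this
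structure to us. The one-point Riccati law of the Sinai model is a generalized
inverse Gaussian, which is known to be a convolution of gamma
laws~\cite{grosswald,halgreen}. Moreover, Nakano, Trinh and Trinh~\cite{NTT},
using the matrix models of beta ensembles~\cite{DE}, proved that certain
semi-infinite Jacobi matrices built from independent variables have a
Dirichlet process (a normalized gamma measure) as their spectral measure. Our
result for Eq.~(\ref{sinai}) is a continuum counterpart of their Laguerre
case. The stationary potential has dependent increments, and our proof uses no
matrix model. We instead solve the equation for the joint law of $n$ Riccati
variables by separation of variables.

Section~\ref{general} states the main result. We apply it to the local time
and its inverse in Sec.~\ref{local}, and to the occupation time and its
inverse in Sec.~\ref{occupation}. Section~\ref{conclusion} contains concluding
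remarks, and Table~\ref{summary} lists the results. The main result is proved
in Appendixes~\ref{appA} and~\ref{appB}, and two longer asymptotic
calculations are given in Appendixes~\ref{appC} and~\ref{appD}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General Approach}
\label{general}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A fixed sample}

For continuous $U$, the motion is defined by its generator
$\frac12e^{2U}\partial_x\,e^{-2U}\partial_x$. For $\alpha>0$, let $y_\pm(x)$
be the Laplace transform of the first passage time from $x\gtrless0$ to the
origin. It is positive and decreases with $|x|$, and we have
\begin{equation}
\left(e^{-2U}y_\pm'\right)'=2\alpha\,e^{-2U}y_\pm,\qquad
\lambda_\pm(\alpha)\equiv\mp\frac{y_\pm'(0)}{2y_\pm(0)},\qquad
\lambda\equiv\lambda_++\lambda_- .
\label{y}
\end{equation}
The four pdfs of the sample are given by~\cite{SMC,PY}
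\begin{gather}
\int_0^\infty dt\,e^{-\alpha t}\Iloc(t|T)=e^{-T\lambda(\alpha)},\qquad
\Ploc(T|t)=-\frac{\partial}{\partial T}\int_0^t\Iloc(t'|T)\,dt',
\label{loc}\\
\iint dt\,dT\,e^{-\alpha t-pT}\Pocc(T|t)
=\frac{\ell}{\alpha}+\frac{1-\ell}{\alpha+p},\qquad
\iint dt\,dT\,e^{-\alpha t-pT}\Iocc(t|T)=\frac{1-\ell}{\alpha+p},
\label{occ}
\end{gather}
where
\begin{equation}
\ell=\ell(\alpha,p)=
\frac{\lambda_-(\alpha)}{\lambda_-(\alpha)+\lambda_+(\alpha+p)} .
\label{ell}
\end{equation}
By Krein's theory of strings~\cite{KotW,SSV}, there are unique positive
measures $M_\pm$ on $[0,\infty)$ such that
\begin{equation}
\lambda_\pm(\alpha)=\int\frac{\alpha}{\alpha+E}\,M_\pm(dE).
\label{krein}
\end{equation}
Physically, $\int e^{-Et}M_\pm(dE)$ is the rate, per unit local time, of
excursions to the $\pm$ side that last longer than $t$. The pdfs depend on the
sample only through $M_\pm$. The law of these two spectral measures therefore
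fixes the joint law of all four pdfs at all $t$ and $T$.

\subsection{Distribution over the disorder}

To treat the two models together, we set
\begin{equation}
\begin{aligned}
&a_0=\sigma^2k^2/2, && c=-\epsilon/4 &&\text{(stationary)},\\
&a_0=0, && c=\nu^2/4 &&\text{(Sinai)},
\end{aligned}
\qquad\qquad a=a_0e^{-2u}.
\end{equation}
Let $h(s)$ be the solution of
\begin{equation}
\left(s\frac{d}{ds}\right)^2h=
\left[\frac1{2\sigma^2}\left(s+\frac{a_0^2}{s}\right)+c\right]h,\qquad
h\simeq\sqrt{\frac{\pi}{2z}}\,e^{-z}\quad\text{as}\quad
z\equiv\frac{\sqrt{2s}}\sigma\to\infty .
\label{h}
\end{equation}
For the Sinai potential, $h(s)=K_\nu(z)$. For the stationary potential, the
substitution $s=a_0e^{-2u}$ turns Eq.~(\ref{h}) into Eq.~(\ref{mathieu}), so
that $h(a)\propto\psi(u)$. We continue $h$ to the negative axis and define,
for $E>0$,
\begin{equation}
\rho(E)=\frac1{4E\,|h(-E+i0)|^2}.
\label{rho}
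\end{equation}
In the Sinai case $\rho(E)=1/\{\pi^2E\,[J_\nu^2(q)+Y_\nu^2(q)]\}$, where
$q=\sqrt{2E}/\sigma$.

Let $\cG_+$ and $\cG_-$ be independent gamma random measures on $(0,\infty)$
with shape $\rho(E)\,dE$. Each is a sum of atoms whose positions $E$ and
masses $\omega$ form a Poisson process of intensity
$\rho(E)\,dE\;e^{-\omega}d\omega/\omega$. Equivalently, for $f\ge0$,
\begin{equation}
\overline{\exp\left[-\int f\,d\cG_\pm\right]}
=\exp\left[-\int_0^\infty\ln[1+f(E)]\,\rho(E)\,dE\right].
\label{gamma}
\end{equation}

\medskip
\noindent\textbf{Main result.} \emph{For the stationary potential conditioned
on $U(0)=u$, the pair $(M_+,M_-)$ is distributed as
\begin{equation}
M_\pm(dE)=\frac{\sigma E}{E+a}\,\cG_\pm(dE).
\label{main}
\end{equation}
For the Sinai potential the same holds with $a=0$, except that for $\mu>0$
each $M_\pm$ has an additional atom of mass $\sigma\gamma_\pm$ at $E=0$. The
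$\gamma_\pm$ are gamma variables of shape $\nu$ and unit scale, independent of
each other and of $\cG_\pm$.}

\emph{Furthermore, for $\alpha_j>0$ and $T_j\ge0$, let
$\Phi_u(\mathbf T;\boldsymbol\alpha)=
\Eu\exp[-\sum_{j=1}^nT_j\lambda_+(\alpha_j)]$, where $\Eu$ is the disorder
average at fixed $U(0)=u$. Define $\beta_0,\dots,\beta_n$ by the polynomial
identity
\begin{equation}
\prod_{l=0}^n(E+\beta_l)=
\Bigl[E+a+\sigma E\sum_{j=1}^n\frac{T_j\alpha_j}{E+\alpha_j}\Bigr]
\prod_{j=1}^n(E+\alpha_j),
\label{roots}
\end{equation}
with $\beta_0=0$ when $a=0$. Then
\begin{align}
\Phi_u&=\frac{h(\beta_0)}{h(a)}\prod_{j=1}^n\frac{h(\beta_j)}{h(\alpha_j)}
&&\text{(stationary)},
\label{prodM}\\
\Phi_u&=\Bigl(1+\sigma\sum_jT_j\Bigr)^{-\mu/2\sigma}
\prod_{j=1}^n\frac{h(\beta_j)}{h(\alpha_j)}
&&\text{(Sinai)}.
\label{prodS}
\end{align}}
\medskip

The $\beta_l$ are the eigenvalues of
$\mathrm{diag}(0,\alpha_1,\dots,\alpha_n)+\mathbf v\mathbf v^{\mathsf T}$ with
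$v_0^2=a$ and $v_j^2=\sigma T_j\alpha_j$, so all the arguments of $h$ above are
positive. For $n=1$ and $a=0$ one has $\beta_1=\alpha(1+\sigma T)$, and
Eq.~(\ref{prodS}) is the ratio $q(T)/q(0)$ of Ref.~\cite{SMC}.

\subsection{Moments of arbitrary order}

The two half lines are independent at fixed $u$. Hence Eq.~(\ref{loc}) gives
\begin{equation}
\int d^nt\;e^{-\sum_j\alpha_jt_j}\;\overline{\prod_{j=1}^n\Iloc(t_j|T_j)}
=\int du\,\psi^2(u)\,\Phi_u^2(\mathbf T;\boldsymbol\alpha).
\label{momloc}
\end{equation}
Applying $-\alpha_j^{-1}\partial_{T_j}$ replaces the $j$th factor by
$\Ploc(T_j|t_j)$. For the occupation time we write
$\ell=\int_0^\infty dT\,\lambda_-(\alpha)\,
e^{-T\lambda_-(\alpha)-T\lambda_+(\alpha+p)}$ and find
\begin{equation}
\overline{\prod_{j=1}^n\ell(\alpha_j,p_j)}=(-1)^n\int du\,\psi^2(u)
\int_{[0,\infty)^n}d^nT\;\Phi_u(\mathbf T;\boldsymbol\alpha+\mathbf p)\,
\partial_{T_1}\cdots\partial_{T_n}\Phi_u(\mathbf T;\boldsymbol\alpha).
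\label{momocc}
\end{equation}
With Eq.~(\ref{occ}), this gives the Laplace transforms of all moments of
$\Pocc$ and $\Iocc$. For the Sinai potential $\Phi_u$ does not depend on $u$,
and the average $\int du\,\psi^2(u)$ is omitted.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local Time and Inverse Local Time}
\label{local}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Stationary potential: all times}

For $n=1$, Eq.~(\ref{roots}) reads $\beta_0\beta_1=a\alpha$ and
$\beta_0+\beta_1=a+(1+\sigma T)\alpha$. We put $\alpha=a_0e^{-2v}$ and
$\beta_{0,1}=a_0e^{-(u+v\pm w)}$. Then Eqs.~(\ref{prodM}) and (\ref{momloc})
give
\begin{equation}
\int_0^\infty dt\,e^{-\alpha t}\,\overline{\Iloc(t|T)}
=\frac1{\psi^2(v)}\int_{-\infty}^\infty du\;
\psi^2\Bigl(\frac{u+v+w}2\Bigr)\,\psi^2\Bigl(\frac{u+v-w}2\Bigr),
\label{avg}
\end{equation}
where
\begin{equation}
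\cosh w=\cosh(u-v)+\tfrac12\sigma T\,e^{u-v}.
\label{w}
\end{equation}

For $T>0$ the transform can be inverted at fixed $u$. Both roots satisfy
$\alpha=\beta(\beta-a)/[(1+\sigma T)\beta-a]$. The right hand side is an
increasing linear function plus a real pole with negative residue, so
$\im\beta$ has the sign of $\im\alpha$. Since $h$ has no zeros
(Appendix~\ref{appA}), $\Phi_u$ is analytic off the negative $\alpha$ axis and
continuous up to both sides of it. As $\alpha\to0$ the roots are $a+O(\alpha)$
and $\alpha+O(\alpha^2)$, and $\Phi_u\to1$. As $|\alpha|\to\infty$ they are
$a/(1+\sigma T)+o(1)$ and $(1+\sigma T)\alpha+O(1)$, and
$\Phi_u=O(\exp[-(\sqrt{1+\sigma T}-1)\sqrt{2\alpha}/\sigma])$. We may thus fold
the inversion contour onto the cut.

At $\alpha=-E$ the roots are $-E'$ and $aE/E'$, where $E'$ is the positive
solution of $(E'-E)(E'+a)=\sigma TEE'$. By Appendix~\ref{appA}, the phase of
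$h(-E+i0)$ has derivative $-\pi\rho(E)$. Therefore
\begin{equation}
\overline{\Iloc(t|T)}=\int_{-\infty}^\infty du\int_0^\infty\frac{dE}{\pi}\,
e^{-Et}\,\psi^2\Bigl(u+\frac12\ln\frac{E'}E\Bigr)\,
\frac{E\rho(E)}{E'\rho(E')}\,
\sin\Bigl[2\pi\int_E^{E'}\rho(s)\,ds\Bigr]
\label{realtime}
\end{equation}
for all $t,T>0$. The averaged pdf of the local time follows from
Eq.~(\ref{loc}).

\subsection{Stationary potential: strong disorder}

For small $k$ the highest barriers are crossed in a time of order $k^{-4}$. We
therefore let $k\to0$ at fixed $\sigma$, with
\begin{equation}
t=k^{-4\xi},\qquad T=k^{-4\eta},\qquad 0<\eta<\xi<1 .
\end{equation}
In Appendix~\ref{appC} we deduce from Eq.~(\ref{avg}) that
\begin{equation}
\int_T^\infty\overline{\Ploc(T'|t)}\,dT'\;\longrightarrow\;
C(\xi-\eta)+\frac{\sin^2\pi(\xi-\eta)}{\sin^2\pi\xi}\,[1-C(\xi)],\qquad
C(\xi)=\xi-\frac{\sin2\pi\xi}{2\pi}.
\label{crossover}
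\end{equation}
For $\xi\to0$ at fixed $\eta/\xi$, this becomes $(1-\ln T/\ln t)^2$, which is
the law of Hu and Shi for the Sinai model~\cite{HS}. For $\xi\to1$ it becomes
$C(1-\eta)$. This is the limiting probability that $e^{-2U(0)}\sqrt t>T$, as
expected for normal diffusion. Equation~(\ref{crossover}) is the exact
crossover between the two regimes.

\subsection{Stationary potential: long times}

We now fix $k$ and $u$, and let $\alpha\to0$. By Eqs.~(\ref{gamma}) and
(\ref{main}), the joint cumulant of
$\lambda_+(\alpha_1),\dots,\lambda_+(\alpha_r)$ is
\begin{equation}
(r-1)!\int_0^\infty dE\,\rho(E)\prod_{j=1}^r
\frac{\sigma E\,\alpha_j}{(E+a)(E+\alpha_j)} .
\label{cumulants}
\end{equation}
For $r=1$, Eqs.~(\ref{Omega}) and (\ref{asym}) give, with $\Omega=-sh'/h$,
\begin{equation}
\Eu\lambda_\pm(\alpha)=\sigma\alpha\,\frac{\Omega(\alpha)-\Omega(a)}{\alpha-a}
=e^{2u}\sqrt{\alpha/2}+O(\alpha).
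\label{mean}
\end{equation}
The leading term gives the Brownian law of the local time, with $T$ replaced
by $e^{2u}T$. As a by-product, the ergodic theorem shows that twice the average
of Eq.~(\ref{mean}) over $u$ is the exact Lyapunov exponent of Eq.~(\ref{y}).

To find the fluctuations we write
$\lambda_\pm(\alpha)=e^{2u}\sqrt{\alpha/2}\,[1+\chi_\pm(\alpha)]$, put
$\alpha_j=s_j/t$, and rescale $E$ by $1/t$ in Eq.~(\ref{cumulants}). By
Eq.~(\ref{asym}), $E\rho(E)/(E+a)$ is bounded by a constant times $E^{-1/2}$,
so dominated convergence applies. The cumulants of $t^{1/4}\chi_\pm(s/t)$ of
order $r\ge2$ are then $O(t^{(2-r)/4})$, and the mean is $O(t^{-1/4})$. For
$r=2$ we use
$\int_0^\infty E^{1/2}dE/[(E+s)(E+s')]=\pi/(\sqrt s+\sqrt{s'})$. Thus the
finite dimensional distributions of $t^{1/4}\chi_\pm(s/t)$ converge to those of
two independent centered Gaussian processes with covariance
\begin{equation}
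\frac{2\sqrt2}{\sigma k^2}\;\frac{\sqrt{ss'}}{\sqrt s+\sqrt{s'}} .
\label{cov}
\end{equation}
Apart from the factor $e^{2U(0)}$, the sample dependence of $\lambda_\pm$ fades
as $t^{-1/4}$. The amplitude is elementary at every disorder strength and does
not depend on $u$.

\subsection{Flat Sinai potential ($\mu=0$)}

We take $T_j=T$ and $\alpha_j=s_j/T$ in Eq.~(\ref{prodS}), and let
$T\to\infty$. The largest root tends to $\sigma\sum_js_j$. The other $n-1$
nonzero roots interlace with the $\alpha_j$. Since $h\simeq\frac12\ln T$ at
arguments of order $1/T$, we get
\begin{equation}
\overline{\prod_{j=1}^ne^{-T\lambda(s_j/T)}}\simeq
\frac4{\ln^2T}\,K_0^2\left(\sqrt{2(s_1+\dots+s_n)/\sigma}\right).
\label{flat}
\end{equation}
For $n=1$ this gives the scaling function
$g_1(x)=(2/x)\,e^{-1/\sigma x}K_0(1/\sigma x)$ of Ref.~\cite{SMC}. For general
$n$ it depends only on the sum of the $s_j$. Consider $n$ independent
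particles in one sample, with inverse local times $t_j=Tx_j$. By the
continuity theorem for Laplace transforms, the averaged joint law of the
$x_j$, multiplied by $\ln^2T$, converges vaguely to
$g_1(x_1)\prod_{j\ge2}\delta(x_j-x_1)$. Thus $g_1$ describes a fraction of
order $1/\ln^2T$ of the samples, in each of which the finite values of $t/T$
concentrate at a single point.

\subsection{Stable Sinai potential ($\mu<0$)}
\label{stableloc}

At local time $T$, the time spent on the $\pm$ side has Laplace transform
$e^{-T\lambda_\pm(\alpha)}$. Its $r$th thermal cumulant is
$\sigma T\,r!\,X_r^\pm$, where
\begin{equation}
X_r^\pm=\int E^{-r}\,\cG_\pm(dE).
\end{equation}
All the $X_r^\pm$ are almost surely finite, by Eq.~(\ref{gamma}), because for
$\nu>0$
\begin{equation}
\rho(E)\simeq\frac{E^{\nu-1}}{(2\sigma^2)^\nu\,\Gamma^2(\nu)}
\qquad(E\to0).
\label{rhosmall}
\end{equation}
For $s_r>0$, factorize $E^n+s_1E^{n-1}+\dots+s_n=\prod_{l=1}^n(E+b_l)$. No
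$b_l$ lies on $(-\infty,0]$. Equations~(\ref{gamma}) and (\ref{logS}), the
latter continued analytically, then give the joint law of all the cumulants:
\begin{equation}
\overline{\exp\Bigl[-\sum_{r=1}^ns_rX_r^\pm\Bigr]}=\prod_{l=1}^n\phi(b_l),
\qquad
\phi(s)=\frac{2}{\Gamma(\nu)}\Bigl(\frac{s}{2\sigma^2}\Bigr)^{\nu/2}
K_\nu\Bigl(\frac{\sqrt{2s}}\sigma\Bigr).
\label{dufresne}
\end{equation}
The case $n=1$ is the known fact that $1/(2\sigma^2X_1^\pm)$ is a gamma
variable of shape $\nu$~\cite{BCGL,dufresne}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Occupation Time and Inverse Occupation Time}
\label{occupation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Stationary potential}

At finite times the moments are given by Eq.~(\ref{momocc}). At long times the
factor $e^{2u}$ cancels in Eq.~(\ref{ell}). Expanding to first order in
$\chi_\pm$ and using Eq.~(\ref{cov}), we find the convergence in law
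\begin{equation}
t^{1/4}\left[\ell\Bigl(\frac st,\frac{s'-s}t\Bigr)
-\frac{\sqrt s}{\sqrt s+\sqrt{s'}}\right]\longrightarrow
\text{centered Gaussian of variance }\;
\frac{\sqrt2\,ss'}{\sigma k^2\,(\sqrt s+\sqrt{s'})^3}.
\label{arcsine}
\end{equation}
The subtracted term corresponds to L\'evy's arcsine law. The occupation time
distribution is therefore self-averaging, unlike that of the local time.

\subsection{Unstable Sinai potential ($\mu>0$)}

Here the particle escapes to $+\infty$ or $-\infty$. Let $R_L(T)$ be the
density of the total time spent at $x>0$, restricted to the paths that escape
to $-\infty$. Its Laplace transform is $\ell(0,p)$. It describes both
$\Pocc(T|t)$ as $t\to\infty$ and $\Iocc(T'+T|T')$ as $T'\to\infty$~\cite{SMC}.
In Appendix~\ref{appD} we show that, for all $T>0$ and with
$q=\sqrt{2E}/\sigma$,
\begin{equation}
\overline{R_L(T)}=\frac{2\nu}\pi\int_0^\infty dE\,e^{-ET}
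\int_1^\infty\frac{dv}{v^{3\nu+1}}\;
\frac{J_\nu(q)Y_\nu(qv)-Y_\nu(q)J_\nu(qv)}{J_\nu^2(q)+Y_\nu^2(q)} .
\label{RL}
\end{equation}
We also show that, for every integer $n\ge1$ and $T\to\infty$,
\begin{equation}
\overline{R_L^n(T)}\simeq\frac{A_n}{T^n\,(2\sigma^2T)^\nu},\qquad
A_n=\frac{(n-1)!}{n^{n+\nu}}\,
\frac{\Gamma(\nu+n)\,\Gamma(2\nu)}{\Gamma^2(\nu)\,\Gamma(2\nu+n)} .
\label{tail}
\end{equation}
In particular $A_1=1/[2\Gamma(\nu)]$. All the moments are dominated by the same
fraction $O(T^{-\nu})$ of samples, those in which $M_+$ has an atom with mass
of order one at $E\sim1/T$. The exponent $\nu$ is familiar from trapping in a
uniformly biased Sinai potential~\cite{BCGL,KT,HSY}.

Reference~\cite{SMC} gives instead an exponential decay of $\overline{R_L(T)}$,
obtained from an ansatz whose rate is a zero of $K_\nu(\sqrt{2p}/\sigma)$.
This function has no zeros in the cut $p$ plane, and the decay is set by the
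branch point at $p=0$. Equation~(\ref{tail}) replaces that prediction, for
both the occupation time and its inverse.

\subsection{Stable Sinai potential ($\mu<0$)}

In each sample the motion is ergodic, and $T/t$ tends to
$y=X_1^+/(X_1^++X_1^-)$. The Beta law of Ref.~\cite{SMC}, which changes shape
at $\nu=1$, is the distribution of $y$ over samples. It carries no information
on the thermal fluctuations, which we now compute.

Let $\tau_\pm$ be the times spent on the two sides at a given local time. By
Sec.~\ref{stableloc}, $(1-y)\tau_+-y\tau_-$ has mean zero and variance
$2\sigma[(1-y)^2X_2^++y^2X_2^-]$ per unit local time, while $\tau_++\tau_-$ has
mean $\sigma(X_1^++X_1^-)$ per unit local time. By the central limit theorem
for regenerative processes~\cite{asmussen}, $(T-yt)/\sqrt t$ becomes Gaussian
with the sample dependent variance
\begin{equation}
D=2\,\frac{(X_1^-)^2X_2^++(X_1^+)^2X_2^-}{(X_1^++X_1^-)^3}.
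\end{equation}
The joint law of $y$ and $D$ is fixed by Eq.~(\ref{dufresne}) with $n=2$.

To average $D$, we note that Eq.~(\ref{gamma}) gives
\begin{equation}
\overline{X_2^+e^{-sX_1^+}}=\phi(s)\int_0^\infty\frac{\rho(E)\,dE}{E(E+s)} .
\end{equation}
This is infinite for $\nu\le1$. For $\nu>1$, partial fractions turn it into
$s^{-1}\overline{(m-X_1^+)\,e^{-sX_1^+}}$, where
$m=\overline{X_1^+}=1/[2\sigma^2(\nu-1)]$. Using
$X^{-3}=\frac12\int_0^\infty s^2e^{-sX}ds$, we obtain
$\overline D=2\,\overline{(m-X_1^+)(1-y)^2}$. The gamma law of
$1/(2\sigma^2X_1^\pm)$ gives $\overline{(1-y)^2}=(\nu+1)/[2(2\nu+1)]$ and
$\overline{X_1^+(1-y)^2}=1/[4\sigma^2(2\nu-1)]$. Hence
\begin{equation}
\overline D=\frac{\nu}{\sigma^2(\nu-1)(4\nu^2-1)}\quad(\nu>1),\qquad
\overline D=\infty\quad(\nu\le1).
\label{D}
\end{equation}
As $\sigma\to0$ this tends to the pure value $1/4\mu^2$ of Ref.~\cite{SMC}.
Thus the point $\nu=1$ marks the divergence of the mean thermal variance,
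although $D$ is almost surely finite for every $\nu>0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks}
\label{conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have found the full distribution over the disorder of the pdfs of the local
time, the occupation time and their inverses. The solution covers the three
Sinai potentials of Ref.~\cite{SMC} and a family of stationary potentials of
arbitrary amplitude and correlation length. In the stationary case a single
function, the ground state $\psi$, determines both the distribution of the
potential and all disorder moments of the dynamics.

\begin{table}[h]
\caption{\label{summary}Summary of the results.}
\begin{ruledtabular}
\begin{tabular}{lll}
Potential & Quantity & Equations\\ \hline
All & Law of the spectral measures & (\ref{main})\\
 & Disorder moments of every order & (\ref{prodM})--(\ref{momocc})\\
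Stationary & Averaged local time laws at all times &
(\ref{avg}), (\ref{realtime})\\
 & Crossover from Sinai to normal diffusion & (\ref{crossover})\\
 & Fluctuations of order $t^{-1/4}$ & (\ref{cov}), (\ref{arcsine})\\
Sinai, $\mu=0$ & Joint law of $n$ inverse local times & (\ref{flat})\\
Sinai, $\mu>0$ & Occupation time pdf and tails of its moments &
(\ref{RL}), (\ref{tail})\\
Sinai, $\mu<0$ & Law of the thermal cumulants, mean thermal variance &
(\ref{dufresne}), (\ref{D})
\end{tabular}
\end{ruledtabular}
\end{table}

The separation of variables uses the particular confinement $\cosh2U$ in
Eq.~(\ref{gibbs}). We have no corresponding formula for a general stationary
potential, or for the stationary potential with an added bias. It would be
interesting to know whether the Gibbs measures of other integrable field
equations give further solvable models, in particular with smooth potentials.

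\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Integral representation of the products}
\label{appA}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $F$ denote the right hand side of Eq.~(\ref{prodM}) or (\ref{prodS}). Here
we show that
\begin{equation}
F=\Bigl(1+\sigma\sum_jT_j\Bigr)^{-\nu_0}
\exp\left\{-\int_0^\infty dE\,\rho(E)\,
\ln\Bigl[1+\frac{\sigma E}{E+a}\sum_j\frac{T_j\alpha_j}{E+\alpha_j}\Bigr]
\right\},
\label{F}
\end{equation}
where $\nu_0=\nu$ for the unstable Sinai potential and $\nu_0=0$ otherwise.

The function $h$ continues analytically to all values of $\arg s$. In the
variable $z$, Eq.~(\ref{h}) has an irregular singular point of rank one at
infinity. The asymptotic form of $h$ therefore holds, with relative error
$O(1/z)$, in closed subsectors of $|\arg z|<3\pi/2$, and it may be
differentiated (Ref.~\cite{olver}, Chap.~7). Thus
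$\Omega(s)\equiv-sh'(s)/h(s)=z/2+O(1)$ at infinity for $|\arg s|\le\pi$. In
the stationary case $\psi$ is even, so that
\begin{equation}
h(a_0^2/s)=h(s),\qquad\Omega(a_0^2/s)=-\Omega(s).
\label{sym}
\end{equation}
In the Sinai case $\Omega(s)\to\nu/2$ as $s\to0^+$.

For $0<\varphi\le\pi$, put $H(r)=h(e^{r+i\varphi})$ and
$J(r)=-\im(H^*H')$. Wherever $H\ne0$ we have $J=|H|^2\im\Omega$. By
Eq.~(\ref{h}),
\begin{equation}
J'(r)=-\frac{\sin\varphi}{2\sigma^2}\left(e^r-a_0^2e^{-r}\right)|H|^2 .
\end{equation}
Let $\varphi<\pi$. Then $J(+\infty)=0$ and $J$ decreases strictly for
$e^r>a_0$. If $a_0>0$, then also $J(-\infty)=0$ by Eq.~(\ref{sym}), and $J$
increases strictly for $e^r<a_0$. Hence $J>0$ for all $r$. For $\varphi=\pi$,
$J$ is constant, and the asymptotic form gives $J=\pi/4$. Since $h>0$ on the
positive axis, we conclude that $h$ has no zeros for $|\arg s|\le\pi$, that
$\im\Omega>0$ in the upper half plane, and that
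\begin{equation}
\im\Omega(-E+i0)=\pi E\rho(E).
\end{equation}
The last equation says that the phase of $h(-E+i0)$ has derivative
$-\pi\rho(E)$.

We can now use the Nevanlinna representation of functions with positive
imaginary part~\cite{SSV}. It has no linear term, because $\Omega(s)/s\to0$ at
infinity, and no pole at the origin, because $s\Omega(s)\to0$ there. Hence
\begin{equation}
\Omega(s)-\Omega(s')=(s-s')\int_0^\infty
\frac{E\rho(E)\,dE}{(E+s)(E+s')} .
\label{Omega}
\end{equation}
In both models $\rho(E)\simeq1/(\pi\sigma\sqrt{2E})$ as $E\to\infty$. In the
stationary case Eq.~(\ref{sym}) also gives, for $s\to0$ and $E\to0$,
\begin{equation}
\Omega(s)=-\frac{a_0}{\sigma\sqrt{2s}}+O(1),\qquad
\rho(E)\simeq\frac{a_0}{\pi\sigma\sqrt2}\,E^{-3/2}.
\label{asym}
\end{equation}

For the stationary potential we put $s'=1$ in Eq.~(\ref{Omega}), divide by $s$
and integrate. This gives
\begin{equation}
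\ln\frac{h(s)}{h(1)}=-\Omega(1)\ln s-\int_0^\infty dE\,\rho(E)
\left[\ln\frac{E+s}{E+1}-\frac{\ln s}{E+1}\right].
\end{equation}
We sum this over $s=\beta_0,\dots,\beta_n$ and subtract the sum over
$s=a,\alpha_1,\dots,\alpha_n$. All terms proportional to $\ln s$ cancel, since
Eq.~(\ref{roots}) at $E=0$ reads $\prod_l\beta_l=a\prod_j\alpha_j$. By
Eq.~(\ref{roots}), what remains is Eq.~(\ref{F}).

For the Sinai potential we let $s'\to0$ instead, and recover the known
formula~\cite{grosswald,halgreen}
\begin{equation}
\ln\frac{h(\beta)}{h(\alpha)}=-\frac\nu2\ln\frac\beta\alpha
-\int_0^\infty dE\,\rho(E)\ln\frac{E+\beta}{E+\alpha}.
\label{logS}
\end{equation}
Now Eq.~(\ref{roots}) gives
$\prod_{j\ge1}(\beta_j/\alpha_j)=1+\sigma\sum_jT_j$, and Eq.~(\ref{F}) follows
again.

Equation~(\ref{F}) shows that $0<F\le1$ and that $F=1$ at $\mathbf T=0$.
Differentiating under the integral shows that $F$ is smooth in $u$ and in
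$T_j\ge0$, boundary included. By Eq.~(\ref{gamma}), $F$ is the joint Laplace
transform of the integrals (\ref{krein}) for the random measure in the main
result. The continuous function $\lambda_+$ determines $M_+$, and the two half
lines are independent and identically distributed at fixed $u$. It therefore
only remains to prove that $\Phi_u=F$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Joint law of the Riccati variables}
\label{appB}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We may assume that the $\alpha_j$ are distinct. For the Sinai potential we set
$\psi(u)=e^{-\mu u/\sigma}$ and allow any value $U(0)=u$, so that
Eq.~(\ref{sde}) describes both models. We regard $F$ as a function of $u$ and
$\theta_j=e^{2u}T_j$, and write $\partial_j=\partial/\partial\theta_j$. We
first show that
\begin{equation}
\frac\sigma2\,\partial_u^2F+\sigma\frac{\psi'}\psi\,\partial_uF
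+\sum_{j=1}^n\theta_j\left(2e^{2u}\partial_j^2-\alpha_je^{-2u}\right)F=0,
\label{pde}
\end{equation}
and then that this equation forces $F=\Phi_u$.

\subsection{Separation of variables}

By smoothness it is enough to take all $\theta_j>0$. Put
\begin{equation}
\theta_0=\frac{e^{2u}}\sigma,\qquad b=\frac{a_0}\sigma,\qquad
\Lambda=b+\sum_{j=1}^n\alpha_j\theta_j,\qquad
\Theta=\sum_{j=0}^n\theta_j,\qquad G=\psi F .
\end{equation}
In both models $\psi''/\psi=2b/(\sigma^2\theta_0)+2b\theta_0+4c$. Since
$\partial_u=2\theta_0\partial_0$, Eq.~(\ref{pde}) is equivalent to
\begin{equation}
\mathcal LG=\left[\frac{\Lambda}{2\sigma^2\theta_0^2}+\frac c{\theta_0}
+\frac b2\right]G,\qquad
\mathcal L=\partial_0+\sum_{j=0}^n\theta_j\partial_j^2 .
\label{pdeG}
\end{equation}

Let $r_0=0$ and $r_j=1/\alpha_j$. By Eq.~(\ref{roots}), the reciprocals
$\zeta_l=1/\beta_l$ of the nonzero roots are the zeros of
\begin{equation}
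S(\zeta)=b-\sum_{j=0}^n\frac{\theta_j}{\zeta-r_j}.
\end{equation}
They are simple, because $S'>0$. These are Jacobi's ellipsoidal coordinates.
There are $n+1$ of them if $b>0$, and $n$ if $b=0$. Up to a factor depending
only on the $\alpha_j$,
\begin{equation}
G=\prod_lh(1/\zeta_l)\quad\text{(stationary)},\qquad
G=\Theta^{-\mu/2\sigma}\prod_lh(1/\zeta_l)\quad\text{(Sinai)}.
\end{equation}

Differentiating $S(\zeta_l)=0$ once and twice, with $S_l'=S'(\zeta_l)$ and
$S_l''=S''(\zeta_l)$, gives
\begin{equation}
\partial_j\zeta_l=\frac1{(\zeta_l-r_j)S_l'},\qquad
\partial_j^2\zeta_l=-\frac2{(\zeta_l-r_j)^3S_l'^2}
-\frac{S_l''}{(\zeta_l-r_j)^2S_l'^3}.
\end{equation}
We have $S'=\sum_j\theta_j(\zeta-r_j)^{-2}$ and
$S''=-2\sum_j\theta_j(\zeta-r_j)^{-3}$. For $l\ne l'$ we also have
\[
\sum_{j=0}^n\frac{\theta_j}{(\zeta_l-r_j)(\zeta_{l'}-r_j)}
=\frac{S(\zeta_l)-S(\zeta_{l'})}{\zeta_l-\zeta_{l'}}=0 .
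\]
It follows that
\begin{equation}
\sum_{j=0}^n\theta_j\,\partial_j\zeta_l\,\partial_j\zeta_{l'}
=\frac{\delta_{ll'}}{S_l'},\qquad
\sum_{j=0}^n\theta_j\,\partial_j^2\zeta_l=0,\qquad
\sum_{j=0}^n\theta_j\,\partial_j\zeta_l=\frac b{S_l'} .
\label{ortho}
\end{equation}
Together with $\partial_0\zeta_l=1/(\zeta_lS_l')$, the first two identities
show that $\mathcal L$ acts on functions of the $\zeta_l$ as
$\sum_l(\zeta_l^2S_l')^{-1}(\zeta_l\partial_{\zeta_l})^2$. Hence, by
Eq.~(\ref{h}),
\begin{equation}
\frac{\mathcal L\prod_lh(1/\zeta_l)}{\prod_lh(1/\zeta_l)}
=\frac{\Sigma_3}{2\sigma^2}+c\,\Sigma_2+\frac{b^2}2\,\Sigma_1,\qquad
\Sigma_p=\sum_l\frac1{\zeta_l^pS_l'} .
\label{sep}
\end{equation}
The sum $\Sigma_p$ collects the residues of $\zeta^{-p}/S(\zeta)$ at all points
other than $0$ and $\infty$. Near the origin,
\[
\frac1{S(\zeta)}=-\frac\zeta{\theta_0}-\frac{\Lambda\zeta^2}{\theta_0^2}
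+O(\zeta^3).
\]

In the stationary case $1/S\to1/b$ at infinity. The residue theorem gives
$\Sigma_1=1/b$, $\Sigma_2=1/\theta_0$ and $\Sigma_3=\Lambda/\theta_0^2$. Then
Eq.~(\ref{sep}) is exactly Eq.~(\ref{pdeG}).

In the Sinai case $b=0$ and $1/S\simeq-\zeta/\Theta$ at infinity, so that
$\Sigma_2=1/\theta_0-1/\Theta$ and $\Sigma_3=\Lambda/\theta_0^2$. The factor
$\Theta^{-\mu/2\sigma}$ produces no cross term, by the last identity in
Eq.~(\ref{ortho}). It satisfies
$\mathcal L\Theta^{-\mu/2\sigma}=(c/\Theta)\,\Theta^{-\mu/2\sigma}$, which
cancels the term $-c/\Theta$. Thus Eq.~(\ref{pdeG}) holds here too.

\subsection{Identification of the solution}

Let $m_j(x)=-e^{-2U}y_+'/(2y_+)$, evaluated at $\alpha=\alpha_j$. By
Eq.~(\ref{y}),
\begin{equation}
m_j\ge0,\qquad m_j'=2e^{2U}m_j^2-\alpha_je^{-2U},\qquad
m_j(0)=e^{-2u}\lambda_+(\alpha_j).
\label{riccati}
\end{equation}
As in the Ray--Knight description of local times~\cite{RY}, we introduce
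nonnegative processes $\theta_j(x)$, $1\le j\le n$, by
\begin{equation}
d\theta_j=2e^{U}\sqrt{\theta_j}\,dW_j,\qquad\theta_j(0)=e^{2u}T_j,
\end{equation}
where the Brownian motions $W_j$ are independent of each other and of $U$. Put
$A(x)=\sum_j\alpha_j\int_0^xe^{-2U}\theta_j\,dx'$ and
\begin{equation}
N_1(x)=\exp\Bigl[-\sum_j\theta_j(x)m_j(x)-A(x)\Bigr],\qquad
N_2(x)=F\bigl(U(x),\boldsymbol\theta(x)\bigr)\,e^{-A(x)} .
\end{equation}
Both lie in $[0,1]$. By It\^o's formula and Eq.~(\ref{riccati}), $N_1$ is a
martingale for each fixed sample $U$. By It\^o's formula and Eq.~(\ref{pde}),
$N_2$ is a martingale for the joint process $(U,\boldsymbol\theta)$. Their
averages over $U$ and the $W_j$ are therefore $\Phi_u$ and $F$ respectively,
for every $x$. It suffices to show that $N_1-N_2\to0$ almost surely as
$x\to\infty$.

Given $U$, each $\theta_j$ is a squared Bessel process of dimension zero, run
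with the clock $\int_0^xe^{2U}$. If it starts from a positive value, such a
process is absorbed at $0$ at a finite time with a continuous
distribution~\cite{RY}. So, almost surely, one of two cases occurs.

(i) All the $\theta_j$ are absorbed at finite $x$. From then on
$N_1=N_2=e^{-A}$.

(ii) The integral $\int_0^\infty e^{2U}$ is finite and some $\theta_j$ has a
positive limit. Since $e^{2U}+e^{-2U}\ge2$, the integral
$\int_0^\infty e^{-2U}$ diverges. Then $A\to\infty$, and both $N_1$ and $N_2$
tend to zero.

Hence $\Phi_u=F$, which completes the proof of the main result.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strong disorder limit of the stationary potential}
\label{appC}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $L=\ln(1/k)$ and $u=(2y-1)L$. The function $\psi_L(y)=\sqrt{2L}\,\psi(u)$
is the normalized ground state of $-\partial_y^2+V_L$, where
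$V_L=8L^2e^{-2L}\cosh[2L(2y-1)]$. This potential tends to zero uniformly on
compact subsets of $(0,1)$, and it is at least $4L^2$ outside $(0,1)$. Trial
functions supported in $(0,1)$ show that the ground state energy is at most
$\pi^2+o(1)$. Hence $\psi_L$ is bounded in the Sobolev space $H^1$, and its
mass outside $(0,1)$ is $O(L^{-2})$. Every limit point is nonnegative and
normalized, vanishes outside $(0,1)$, and has kinetic energy at most $\pi^2$.
It must be the Dirichlet ground state. Thus $\psi_L$ converges to
$\sqrt2\sin\pi y$ on $[0,1]$ and to zero elsewhere. The convergence holds in
$L^2$, and is uniform because of the $H^1$ bound.

Take $\alpha=k^{4\xi}$ and $T=k^{-4\eta}$ in Eq.~(\ref{avg}), whose right hand
side is $\int dy\,\psi_L^2\,\Phi_u^2$. Then $v=(2\xi-1)L+O(1)$, and
Eq.~(\ref{w}) gives
\begin{equation}
\frac{|w|}{2L}\to\max\{|y-\xi|,\;2\eta+y-\xi\}.
\end{equation}
In the rescaled variable, the two arguments $(u+v\pm w)/2$ tend to $y$ and
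$\xi$ if $y<\xi-\eta$, and to $y+\eta$ and $\xi-\eta$ if $y>\xi-\eta$. Since
$\Phi_u\le1$, we may pass to the limit under the integral, and obtain
\begin{equation}
\int_0^{\xi-\eta}2\sin^2\pi y\,dy
+\frac{\sin^2\pi(\xi-\eta)}{\sin^2\pi\xi}
\int_{\xi-\eta}^{1-\eta}2\sin^2\pi(y+\eta)\,dy .
\end{equation}
This is the right hand side of Eq.~(\ref{crossover}).

The left hand side of Eq.~(\ref{crossover}) is the averaged probability $\Pi$
that the inverse local time does not exceed $t$. For every $\alpha>0$,
\[
e^{-\alpha t}\,\Pi\le\overline{e^{-T\lambda(\alpha)}}\le\Pi+e^{-\alpha t}.
\]
We use the first inequality with $\alpha=k^{4(\xi+\delta)}$ and the second
with $\alpha=k^{4(\xi-\delta)}$, and let $k\to0$ and then $\delta\to0$. The
limit found above is continuous in $\xi$, so Eq.~(\ref{crossover}) follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Moments of the occupation time pdf for $\mu>0$}
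\label{appD}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By the main result,
\begin{equation}
\ell(0,p)=\frac{\gamma_-}{\gamma+X(p)},\qquad\gamma=\gamma_++\gamma_-,\qquad
X(p)=\int\frac p{p+E}\,\cG_+(dE).
\label{ell0}
\end{equation}
The reciprocal of a function of the form (\ref{krein}) is a Stieltjes function
(Ref.~\cite{SSV}, Theorem~7.3), and $X(\infty)=\infty$ almost surely. Hence in
each sample $R_L$ is a mixture of decaying exponentials, of total mass at most
one. In particular it is decreasing, and $Z_T\equiv TR_L(T)\le1$.

\subsection{First moment}

We use Eq.~(\ref{momocc}) with $n=1$ and $\alpha=0$, for which
$\Phi_u(T;0)=(1+\sigma T)^{-\nu}$. With $v^2=1+\sigma T$ it becomes
\begin{equation}
\overline{\ell(0,p)}=2\nu\int_1^\infty\frac{dv}{v^{3\nu+1}}\,
\frac{K_\nu(v\sqrt{2p}/\sigma)}{K_\nu(\sqrt{2p}/\sigma)} .
\end{equation}
This is a Stieltjes function, finite at $p=0$ and continuous up to the negative
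axis. Therefore
$\overline{R_L(T)}=-\pi^{-1}\int_0^\infty dE\,e^{-ET}\,
\im\overline{\ell(0,-E+i0)}$. At $p=-E+i0$ the ratio of Bessel functions is
$[J_\nu(qv)-iY_\nu(qv)]/[J_\nu(q)-iY_\nu(q)]$, which gives Eq.~(\ref{RL}).

As $q\to0$, the numerator in Eq.~(\ref{RL}) tends to
$(v^\nu-v^{-\nu})/\pi\nu$. For $q\le1$ it is bounded by a constant times
$v^\nu$, because $|J_\nu(x)|\le(x/2)^\nu/\Gamma(\nu+1)$ and $J_\nu^2+Y_\nu^2$
is decreasing~\cite{watson}. Its integral against $v^{-3\nu-1}dv$ thus tends to
$1/(4\pi\nu^2)$. The coefficient of $e^{-ET}$ in Eq.~(\ref{RL}) then behaves as
$(E/2\sigma^2)^\nu/[2\nu\Gamma^2(\nu)]$ for $E\to0$. This proves
Eq.~(\ref{tail}) for $n=1$.

\subsection{Higher moments}

Fix $0<\delta<1$. Let $\mathcal A$ be the event that exactly one atom
$(E,\omega)$ of $\cG_+$ has both $x=ET$ and $\omega$ in $[\delta,1/\delta]$.
The atoms outside this window are independent of those inside. Their
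contribution to $X(s/T)$ is dominated by an unconditioned copy of $X(s/T)$,
which tends to zero almost surely for all $s>0$. Given $\mathcal A$ and
$(x,\omega)$, Eq.~(\ref{ell0}) therefore yields
\begin{equation}
\ell(0,s/T)\to\frac{\gamma_-}{\gamma+\omega s/(s+x)}
=\frac{\gamma_-}\gamma\left[1-y+\frac{yx'}{s+x'}\right],\qquad
y=\frac\omega{\gamma+\omega},\quad x'=(1-y)x .
\end{equation}
The left hand side is the Laplace transform of $r\mapsto TR_L(Tr)$. These
densities are monotone, so they converge pointwise for $r>0$. At $r=1$ this
gives $Z_T\to Z=(\gamma_-/\gamma)\,y\,x'e^{-x'}$. By Eq.~(\ref{rhosmall}) and
bounded convergence,
\begin{equation}
(2\sigma^2T)^\nu\;\overline{Z_T^n\,1_{\mathcal A}}\;\to\;
A_n(\delta)\equiv\frac1{\Gamma^2(\nu)}\int_\delta^{1/\delta}x^{\nu-1}dx
\int_\delta^{1/\delta}\frac{e^{-\omega}d\omega}\omega\;\overline{Z^n}.
\end{equation}

To let $\delta\to0$, we change variables to $x'$ and $y$ at fixed $\gamma$.
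The ratio $\gamma_-/\gamma$ is a Beta$(\nu,\nu)$ variable independent of
$\gamma$, and the average of $e^{-\omega}=e^{-\gamma y/(1-y)}$ is
$(1-y)^{2\nu}$. Hence $A_n(\delta)$ increases to
\begin{equation}
\frac{\overline{(\gamma_-/\gamma)^n}}{\Gamma^2(\nu)}
\int_0^1y^{n-1}(1-y)^{\nu-1}dy\int_0^\infty x'^{\,n+\nu-1}e^{-nx'}dx'=A_n .
\end{equation}
It remains to bound the contribution of the complement $\mathcal A^c$. Since
$Z_T^n\le Z_T$, the first moment computed above gives
\begin{equation}
\limsup_{T\to\infty}\,(2\sigma^2T)^\nu\;\overline{Z_T^n\,1_{\mathcal A^c}}
\le A_1-A_1(\delta).
\end{equation}
The right hand side vanishes as $\delta\to0$. This proves Eq.~(\ref{tail}) for
all $n$.

\end{document}
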